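\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\der}{\mathfrak{der}}
\newcommand{\tri}{\mathfrak{tri}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}

\begin{document}
\title{The sextonion row of the magic square via centralisers}
\author{Claude}
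\date{Autonomous unpublished manuscript}

\begin{abstract}
Westbury enlarged the magic square by a row and a column indexed by the
sextonions, and identified the new entries with intermediate Lie algebras.
We give a short proof, over the real and the complex numbers, which treats
the Tits, Vinberg and triality constructions together. It rests on one
elementary fact: the derivations of the split octonions which vanish on
the split quaternions form a copy of $\fsl_2$.
\end{abstract}
\maketitle

\section{Introduction}
Freudenthal's magic square assigns a semisimple Lie algebra $L(\bA,\bB)$
to each pair of composition algebras. It can be obtained by the
construction of Tits, by that of Vinberg, or from triality. Westbury
\cite{W} showed that all three constructions also accept the sextonions
$\bS$, a six dimensional algebra between the split quaternions $\bH$ and
the split octonions $\bO$, and that $L(\bA,\bS)$ is the intermediate Lie
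algebra of $L(\bA,\bO)$, with Levi subalgebra $L(\bA,\bH)$.

In this paper we give a simpler proof of this result, which is
Theorem~\ref{main} below. With rows and columns labelled by the dimensions
$1,2,4,6,8$, the enlarged square is
\begin{equation}\label{magic}
\begin{array}{|c|c|c|c|c|}\hline
A_1 & A_2 & C_3 & C_3.H_{14} & F_4\\ \hline
A_2 & 2A_2 & A_5 & A_5.H_{20} & E_6\\ \hline
C_3 & A_5 & D_6 & D_6.H_{32} & E_7\\ \hline
C_3.H_{14} & A_5.H_{20} & D_6.H_{32} & D_6.H_{32}.H_{44} & E_7.H_{56}\\ \hline
F_4 & E_6 & E_7 & E_7.H_{56} & E_8\\ \hline
\end{array}
\end{equation}
Here $G.H_n$ is the semidirect product of $G$ with the Heisenberg algebra
of an invariant alternating form on an $n$-dimensional $G$-module. The
form is non-degenerate except for $H_{44}$, where it has rank $32$. This
exception is not noted in \cite{W}, and we show that it cannot be removed.

The argument in \cite{W} finds the grading of $\der(\bO)$ by direct
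calculation and from the structure of $G_2$. It transfers this grading to
the triality algebra and then lists the graded pieces of each construction.
Landsberg and Manivel \cite{LM} treat the triality construction using the
adjoint varieties of $G_2$ and $\mathrm{Spin}_8$. Marrani and Truini
\cite{MT} obtain a variant of the new row from Zorn matrices and Jordan
pairs. Borsten and Marrani \cite{BM} compare the variants and list their
real forms.

Our proof does not need to determine these graded pieces. Let $\fs$ be the
algebra of derivations of $\bO$ which vanish on $\bH$. An operator of
degree two vanishes on $\bH$, and so does an operator in the kernel of
restriction to $\bH$. So both lie in $\fs$. The first observation shows
that $\fs$ is spanned by a principal triple, and the second identifies the
centraliser of this triple.

The ingredients are known. The action of $\fs$ and the grading of $\bO$
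are taken from \cite{W}, and $\bS$ appears as the kernel of a derivation
in \cite{LM}. Lemma~\ref{key} is the infinitesimal form of a classical
fact about automorphisms of the octonions \cite{J,SV}. Models of the
classical square built from $\fsl_2$-modules are given in \cite{E}. Our
contribution is the reduction of the theorem to Lemma~\ref{key}.

Our general reference is \cite{BS}. As in \cite{W}, we take the classical
$4\times4$ square from there as given; what we use is stated in
Sections~\ref{elem} and~\ref{square}. No earlier result on the sextonions
enters the proof of the theorem. The proposals in \cite{W} concerning
superalgebras and the magic triangle are not considered here.

\section{Intermediate Lie algebras}
The ground field $k$ is $\bR$ or $\bC$, and all spaces are finite
dimensional. A triple in a Lie algebra $\fg$ is a standard basis
$\{e,h,f\}$ of a subalgebra $\fs\cong\fsl_2(k)$. For an $\fs$-module $M$
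we write $M_j$ for the $j$-eigenspace of $h$, $M^e$ for the kernel of $e$,
and $M^{\fs}$ for the invariants.

\begin{defn}[\cite{W}]
The triple is principal if $[e,[e,\fg]]\subset ke$. In this case put
$\overline{\fg}=\fg^{\fs}$. The intermediate algebra of $\fg$ is
$\widetilde{\fg}=\overline{\fg}\oplus\fg_1\oplus\fg_2$.
\end{defn}

\begin{lemma}\label{sl2}
Suppose that $\fg_j\subset\fs$ whenever $|j|\ge2$, and put $n=\dim\fg_1$.
Then the triple is principal, and
\[
\fg_0=\overline{\fg}\oplus kh,\qquad
\widetilde{\fg}=\fg^e,\qquad
\dim\fg=\dim\overline{\fg}+3+2n.
\]
If $\fg$ is semisimple then $\widetilde{\fg}=\overline{\fg}.H_n$, with a
non-degenerate form.
\end{lemma}

\begin{proof}
An $\fs$-stable complement to $\fs$ has only the weights $0,\pm1$. It is
therefore the sum of $\overline{\fg}$ and $n$ copies of the two
dimensional module. This gives all but the last assertion.

For $x,y\in\fg_1$ write $[x,y]=\omega(x,y)e$. The form $\omega$ is
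invariant under $\overline{\fg}$, which centralises $e$. The Killing form
$\kappa$ satisfies
\[ \omega(x,y)\,\kappa(e,f)=\kappa(x,[y,f]). \]
Now $\ad f$ maps $\fg_1$ bijectively to $\fg_{-1}$, and for semisimple
$\fg$ the pairing of these two spaces by $\kappa$ is perfect. So $\omega$
is non-degenerate.
\end{proof}

When $\fg$ is complex and simple, choose a Cartan subalgebra containing
$h$ and positive roots for which $h$ is dominant. The highest root space
then lies in the top degree $\fg_2=\bC e$. So $\widetilde{\fg}$ is the
centraliser of a highest root vector.

\section{Sextonions}
In this section we describe the sextonions, which go back to Kleinfeld
\cite{K}, and prove the lemma on which the paper rests.

Let $\bH=M_2(k)$, with norm the determinant and with $\bar a$ the adjugate
of $a$. Its Cayley--Dickson double is $\bO=\bH\oplus\bH$, where
\begin{equation}\label{oct}
(a,b)(c,d)=(ac+d\bar b,\ \bar ad+cb),\qquad
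\overline{(a,b)}=(\bar a,-b),
\end{equation}
and the norm of $(a,b)$ is $\det a-\det b$. We identify $\bH$ with the
first summand. Then $\bO$ is generated by $\bH$ and $\ell=(0,1)$.

\begin{defn}
The sextonions $\bS$ are the pairs $(a,b)$ in which the second column of
$b$ is zero.
\end{defn}

For $q\in\mathrm{SL}_2(k)$ the map $(a,b)\mapsto(a,b\bar q)$ is an
automorphism of $\bO$, since $d\bar q\,\overline{b\bar q}=d\bar b$.
Differentiating gives a subalgebra $\fs\cong\fsl_2(k)$ of $\der(\bO)$. It
kills $\bH$, and acts on each row of $b$ by the two dimensional
representation. Choose the triple $\{e,h,f\}$ so that the first column of
$b$ has weight $1$ and the second has weight $-1$. Then
\begin{equation}\label{wts}
\bO=\bO_{-1}\oplus\bO_0\oplus\bO_1,\qquad
\bH=\bO_0=\bO^{\fs},\qquad
\bS=\bO_0\oplus\bO_1=\bO^e.
\end{equation}
In particular $\bS$ is a subalgebra closed under conjugation, and it is
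the split null extension of $\bH$ by $\bO_1$.

\begin{lemma}\label{key}
A derivation of $\bO$ which vanishes on $\bH$ lies in $\fs$.
\end{lemma}

\begin{proof}
Such a derivation $X$ is determined by $X\ell$. Derivations of a
composition algebra are skew, so $X\ell$ is orthogonal to $\bH$ and to
$\ell$. Hence these derivations form a space of dimension at most
$8-5=3$. This space contains $\fs$.
\end{proof}

\section{Elementary series}\label{elem}
Three series of Lie algebras $\fd(\bB)$ occur in the constructions of the
magic square. In this section we show that, in each series, $\bH$ gives
the centraliser of $\fs$ and $\bS$ gives the centraliser of $e$.

Each $\fd(\bB)$ is an algebra of operators on a space $M(\bB)$, and
contains inner operators $\delta(x,y)$ depending bilinearly on
$x,y\in M(\bB)$. We recall them from \cite[\S\S2, 4.1]{BS}, writing $L_x$
and $R_x$ for left and right multiplication.
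\begin{itemize}
\item The algebra $\der(\bB)$ acts on $M(\bB)=\bB$, and $\delta(x,y)$ is
\[ D_{x,y}=[L_x,L_y]+[L_x,R_y]+[R_x,R_y]. \]
\item The algebra $\tri(\bB)$ acts on $M(\bB)=\bB^3$. It consists of the
triples of skew maps such that
\begin{equation}\label{tri}
X_1(xy)=xX_2(y)+X_3(x)y.
\end{equation}
Here $\delta(x,y)=\sum_{i=1}^3\theta^it_{x_i,y_i}$, where
\[
t_{u,v}=\bigl(4\langle u,\cdot\rangle v-4\langle v,\cdot\rangle u,\
R_vR_{\bar u}-R_uR_{\bar v},\ L_vL_{\bar u}-L_uL_{\bar v}\bigr),
\]
$\theta(X_1,X_2,X_3)=(\bar X_2,X_3,\bar X_1)$, and
$\bar X(z)=\overline{X(\bar z)}$.
\item The algebra $\der J(\bB)$ acts on $M(\bB)=J(\bB)$, the Jordan
algebra of Hermitian $3\times3$ matrices over $\bB$, with product $\circ$.
Here $\delta(x,y)=[L_x,L_y]$.
\end{itemize}
In each case $\fd(\bB)$ contains $\der(\bB)$, acting on the entries of
$M(\bB)$. We need only three properties of $\delta$.
\begin{enumerate}
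\item[(a)] The map $\delta$ is $\der(\bB)$-equivariant.
\item[(b)] For $x,y\in M(\bH)$, the operator $\delta(x,y)$ on $M(\bO)$
restricts to the operator $\delta(x,y)$ on $M(\bH)$.
\item[(c)] The inner operators span $\fd(\bH)$ and $\fd(\bO)$.
\end{enumerate}
The first two hold because $\delta$ is written using only the product,
the conjugation and the inner product. The third is standard, and a one
line reason is recalled in Section~\ref{square}.

\begin{defn}\label{star}
Let $\fd^*(\bS)\subset\fd(\bO)$ be the span of the inner operators
$\delta(x,y)$ with $x,y\in M(\bS)$.
\end{defn}

\begin{prop}\label{ops}
In each of the three series:
\begin{enumerate}
\item $\fd(\bO)_j\subset\fs$ for $|j|\ge2$;
\item restriction to $M(\bH)$ is an isomorphism
$\fd(\bO)^{\fs}\to\fd(\bH)$;
\item $\fd^*(\bS)=\fd(\bO)^e$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=M(\bO)$ and $\fd=\fd(\bO)$. By \eqref{wts}, $M$ has only the
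weights $0,\pm1$, with $M_0=M^{\fs}=M(\bH)$ and $M_0\oplus M_1=M(\bS)$.
We claim that
\begin{equation}\label{ann}
\text{if $X\in\fd$ vanishes on $M_0$ then $X\in\fs$.}
\end{equation}
For $\der(\bO)$ this is Lemma~\ref{key}. Next, if three maps satisfy
\eqref{tri} and kill $1$, then putting $x=1$ and $y=1$ in turn shows that
they are all the same derivation. So the lemma also gives the claim for
$\tri(\bO)$. Finally, a derivation of $J(\bO)$ which kills the diagonal
idempotents preserves each of the off-diagonal Peirce spaces. Write
$x[ij]$ for the Hermitian matrix with $x$ in position $ij$, and let
$X_1,X_2,X_3$ be the maps induced in positions $13,23,12$. Then
\eqref{tri} follows from $2\,x[12]\circ y[23]=(xy)[13]$, and the same
argument applies.

(1) If $|j|\ge2$ then $\fd_jM_0\subset M_j=0$. Now apply \eqref{ann}.

(2) An element of $\fd^{\fs}$ preserves $M_0$, so it restricts to an
element of $\fd(\bH)$. By \eqref{ann} the kernel of restriction lies in
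$\fs\cap\fd^{\fs}=0$. The span $\delta(M_0,M_0)$ lies in $\fd^{\fs}$ by
(a), and maps onto $\fd(\bH)$ by (b) and (c). So restriction is bijective,
and $\fd^{\fs}=\delta(M_0,M_0)$.

(3) By (a) and (c), $\fd_r=\sum_{i+j=r}\delta(M_i,M_j)$. For $r>0$ only
$i,j\in\{0,1\}$ contribute. So Lemma~\ref{sl2} and the last equality in
the proof of (2) give
\[
\fd^e=\fd^{\fs}\oplus\fd_1\oplus\fd_2
=\delta(M_0\oplus M_1,\,M_0\oplus M_1)=\fd^*(\bS).\qedhere
\]
\end{proof}

\subsection{Derivations}
The algebras $\der(\bH)$ and $\der(\bO)$ have types $A_1$ and $G_2$, of
dimensions $3$ and $14$. So Lemma~\ref{sl2} gives $\der^*(\bS)=A_1.H_4$.
This is the algebra entered under $\bS$ in the table of derivation
algebras in \cite{W}.

It is not the algebra of all derivations of $\bS$. As observed in
\cite{W,LM}, the latter is $\fp/ke$, where $\fp=kh\oplus\der^*(\bS)$.
We shall not need this, but it also follows quickly. By Lemma~\ref{key},
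restriction embeds the eight dimensional algebra $\fp/ke$ in $\der(\bS)$.
So it is enough to bound the graded pieces of $\der(\bS)$. In degree $-1$,
the image of a derivation is an ideal of $\bH$ of dimension at most two,
hence zero. In degree $0$, a derivation which vanishes on $\bH$ is a
scalar on $\bO_1$, so the dimension is at most $3+1$. In degree $1$, a
derivation is determined by its values on two generators of $\bH$, so the
dimension is at most $2+2$.

\subsection{Triality}
The algebras $\tri(\bH)$ and $\tri(\bO)$ have types $3A_1$ and $D_4$, of
dimensions $9$ and $28$. So $\tri^*(\bS)=(3A_1).H_8$, which is again the
algebra used in \cite{W} and \cite{LM}.

\section{The magic square}\label{square}
In this section we extend the three constructions to the sextonions and
establish \eqref{magic}. Each construction has the form
\begin{equation}\label{form}
L(\bA,\bB)=\fa(\bA)\oplus\fb(\bB)\oplus\fm(\bA,\bB),
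\end{equation}
where $\fa$ and $\fb$ are elementary series:
\[
\begin{array}{l|ccc}
 & \fa(\bA) & \fb(\bB) & \fm(\bA,\bB)\\ \hline
\text{Tits} & \der(\bA) & \der J(\bB) & \bA'\otimes J(\bB)'\\
\text{Vinberg} & \der(\bA) & \der(\bB) & A_3'(\bA\otimes\bB)\\
\text{triality} & \tri(\bA) & \tri(\bB) & (\bA\otimes\bB)^{\oplus3}
\end{array}
\]
A prime denotes the trace-free part, and $A_3$ denotes anti-Hermitian
$3\times3$ matrices. We use the following facts about composition
algebras $\bA,\bB$. They are in \cite[\S\S3--4]{BS} for $k=\bR$, and
follow for $k=\bC$ by complexifying.
\begin{enumerate}
\item[(M1)] The summands $\fa(\bA)$ and $\fb(\bB)$ are commuting
subalgebras, acting on $\fm$ through their actions on $M(\bA)$ and
$M(\bB)$. In particular $\der(\bA)$ and $\der(\bB)$ act on entries.
\item[(M2)] The bracket of two elements of $\fm$ is a linear combination
of elements of $\fm$ and inner operators. It is computed from the entries
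using the products, conjugations and inner products, by a formula which is
the same for all $\bA,\bB$.
\item[(M3)] The three constructions give Lie algebras of the types shown
in the classical entries of \eqref{magic}. They are isomorphic by maps
which are the identity on $\der(\bA)\oplus\der(\bB)$.
\end{enumerate}
For example, in the Tits construction $[a\otimes x,b\otimes y]$ is a fixed
linear combination of $\tr(x\circ y)D_{a,b}$, $\langle
a,b\rangle[L_x,L_y]$ and $[a,b]\otimes(x\circ y)'$. These facts also
explain property (c): by (M1), $\fm+[\fm,\fm]$ is a non-zero ideal of
$L(\bB,\bB)$, and this algebra is simple for $\bB=\bH,\bO$.

\begin{defn}\label{ext}
When an argument of $L$ is $\bS$, use \eqref{form} with $\fa^*(\bS)$ or
$\fb^*(\bS)$ as the corresponding summand, and with the entries of $\fm$
taken from $\bS$. The bracket is that of the algebra obtained by replacing
$\bS$ with $\bO$.
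\end{defn}

The theorem shows in particular that these spaces are closed under the
bracket.

\begin{thm}\label{main}
Let $L$ be any of the three constructions.
\begin{enumerate}
\item Let $\bA$ be a composition algebra of dimension $m$. The triple
$\{e,h,f\}$ is principal in $L(\bA,\bO)$. Its centraliser is isomorphic to
$L(\bA,\bH)$, and the intermediate algebra is
\[ L(\bA,\bS)=L(\bA,\bO)^e=L(\bA,\bH).H_{6m+8}, \]
with a non-degenerate form. The same holds with the arguments exchanged.
\item $L(\bS,\bS)$ is the Lie algebra $L(\bH,\bH).H_{32}.H_{44}$, of
dimension $144$. The form defining $H_{44}$ has rank $32$.
\item If each of $\bA,\bB$ is a composition algebra or $\bS$, then the
three constructions of $L(\bA,\bB)$ are isomorphic, and
$L(\bA,\bB)\cong L(\bB,\bA)$.
\end{enumerate}
Thus each construction gives the square \eqref{magic}.
\end{thm}

\begin{proof}
(1) Put $\fg=L(\bA,\bO)$. The subalgebra $\fs\subset\fb(\bO)$ preserves
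the three summands of \eqref{form}. It acts trivially on the first, and on
the entries of the third, which therefore has only the weights $0,\pm1$.
Proposition~\ref{ops}(1) deals with the second summand. So
$\fg_j\subset\fs$ for $|j|\ge2$, and Lemma~\ref{sl2} applies.

We take invariants in each summand, using \eqref{wts} and
Proposition~\ref{ops}(3):
\begin{align*}
\fg^e&=\fa(\bA)\oplus\fb^*(\bS)\oplus\fm(\bA,\bS)=L(\bA,\bS),\\
\fg^{\fs}&=\fa(\bA)\oplus\fb(\bO)^{\fs}\oplus\fm(\bA,\bH).
\end{align*}
Map $\fg^{\fs}$ to $L(\bA,\bH)$ by restriction on the middle summand and
by the identity on the others. This map is bijective by
Proposition~\ref{ops}(2). It preserves brackets by (M1), (M2) and (b).

Since $\fg$ is simple, Lemma~\ref{sl2} gives
$L(\bA,\bS)=L(\bA,\bH).H_n$ with a non-degenerate form. By (M3) we may
count dimensions in the triality construction, where
\[ 3+2n=\dim L(\bA,\bO)-\dim L(\bA,\bH)=(28-9)+12m. \]
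So $n=6m+8$. The proof for $L(\bO,\bA)$ is the same, with $\fa$ and $\fb$
exchanged.

(2) Put $\fg=L(\bO,\bO)$. It contains commuting triples $\{e,h,f\}$ and
$\{e',h',f'\}$, from the first and second arguments. Taking invariants in
each summand as before shows that $L(\bS,\bS)$ is the common centraliser
of $e$ and $e'$. By (1),
\[ \fg^{e'}=L(\bO,\bH)\ltimes(V\oplus ke'), \]
where $V$, the $1$-eigenspace of $h'$, has dimension $56$ and carries a
non-degenerate form $\omega$. The first triple lies in $L(\bO,\bH)$, and
$h$ has only the weights $0,\pm1$ on $V$. Taking the kernel of $e$ gives
\[ L(\bS,\bS)=L(\bS,\bH)\ltimes(V_0\oplus V_1\oplus ke'). \]
The space $V_0$ is the $1$-eigenspace of $h'$ in
$\fg_0=L(\bH,\bO)\oplus kh$, so it has dimension $32$ by (1). Hence
$\dim V_1=(56-32)/2=12$. As $\omega$ is $h$-invariant, it pairs $V_i$ only
with $V_{-i}$. So its restriction to the $44$-dimensional space
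$V_0\oplus V_1$ has radical $V_1$. Finally $L(\bS,\bH)=L(\bH,\bH).H_{32}$
by (1), and the total dimension is $66+33+45=144$.

(3) We have shown that replacing an argument $\bO$ by $\bS$ amounts to
passing to the centraliser of the corresponding element $e\in\der(\bO)$.
The isomorphisms in (M3) fix these elements, so they restrict to
isomorphisms of the centralisers. The symmetry is visible in the Vinberg
construction.
\end{proof}

\subsection{The corner}
The degeneracy in (2) does not come from our choice of decomposition:
$L(\bS,\bS)$ has no ideal which is the Heisenberg algebra of a
non-degenerate form in dimension $44$. To see this we may take $k=\bC$.
Grade $L(\bS,\bS)$ by $h+h'$. The radical is $\fn_1\oplus\fn_2$, where
$\fn_2$ is central in the radical and $\fn_1$ is the sum of two
$32$-dimensional $D_6$-modules. These are half-spin modules, so they are
irreducible. An ideal of the stated kind would lie in the radical and meet
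$\fn_2$ in dimension at most one. Its image in $\fn_1$ would then be a
submodule of dimension $44$ or $45$, which is impossible.

\subsection{The magic rectangle}
In the proof of (1), the other argument of $L$ mattered only for the
non-degeneracy of the form and the value of $n$. So the proof also applies
to the Tits algebra $T(\bO,J)$ for any Jordan algebra $J$ for which this
is a Lie algebra. The triple is again principal, its centraliser is
$T(\bH,J)$, and the intermediate algebra is $T(\bS,J)$.

\begin{thebibliography}{LM}

\bibitem[BS]{BS}
C.~H. Barton and A.~Sudbery, \emph{Magic squares and matrix models of Lie
algebras}, Adv. Math. \textbf{180} (2003), 596--647; arXiv:math/0203010.

\bibitem[BM]{BM}
L.~Borsten and A.~Marrani, \emph{A kind of magic}, Classical Quantum
Gravity \textbf{34} (2017); arXiv:1707.02072.

\bibitem[E]{E}
A.~Elduque, \emph{The magic square and symmetric compositions II}, Rev.
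Mat. Iberoam. \textbf{23} (2007), 57--84; arXiv:math/0507282.

\bibitem[J]{J}
N.~Jacobson, \emph{Composition algebras and their automorphisms}, Rend.
Circ. Mat. Palermo (2) \textbf{7} (1958), 55--80.

\bibitem[K]{K}
E.~Kleinfeld, \emph{On extensions of quaternions}, Indian J. Math.
\textbf{9} (1968), 443--446.

\bibitem[LM]{LM}
J.~M. Landsberg and L.~Manivel, \emph{The sextonions and $E_{7\frac12}$},
Adv. Math. \textbf{201} (2006), 143--179; arXiv:math/0402157.

\bibitem[MT]{MT}
A.~Marrani and P.~Truini, \emph{Sextonions, Zorn matrices, and
$\mathbf{e}_{7\frac12}$}, arXiv:1506.04604.

\bibitem[SV]{SV}
T.~A. Springer and F.~D. Veldkamp, \emph{Octonions, Jordan algebras and
exceptional groups}, Springer, Berlin, 2000.

\bibitem[W]{W}
B.~W. Westbury, \emph{Sextonions and the magic square}, J. London Math.
Soc. (2) \textbf{73} (2006), 455--474. We refer to the version
arXiv:math/0411428.

\end{thebibliography}
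\end{document}
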